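# A short proof of edge universality for random regular graphs of growing degree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $A$ be the adjacency matrix of a uniformly random simple $d$-regular graph on $N$ vertices. Put $q=\sqrt{d-1}$ and $\theta=1/q$, and let $H$ be the restriction of $\theta A$ to $\mathbf 1^\perp$. Write $\lambda_a(\cdot)$ for the $a$-th largest eigenvalue, so that $\lambda_1(H)$ is the second eigenvalue of $\theta A$. Let $W_N$ be the $N\times N$ GOE with off-diagonal variance $1/N$.

**Theorem.** There is an absolute constant $C_0$ with the following property. Fix $\mathfrak c>0$, $K\ge1$, a sign $\pm$, and a bounded Lipschitz function $\Phi:\mathbb R^K\to\mathbb R$. For $N^{\mathfrak c}\le d\le N^{1/3-\mathfrak c}$,
$$\mathbb E\,\Phi\big((N^{2/3}(\lambda_a(\pm H)-2))_{a\le K}\big)=\mathbb E\,\Phi\big((N^{2/3}(\lambda_a(W_N)-2))_{a\le K}\big)+O(N^{-\mathfrak c/C_0}).$$

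This is the main theorem of Huang and Yau [HY], with its full range of degrees, both edges and polynomial rate. As in their proof, the exponent depends on $\mathfrak c$.

### Previous work

Edge universality was proved for $N^{2/9+\mathfrak c}\le d\le N^{1/3-\mathfrak c}$ in [BHKY], for $N^{2/3+\mathfrak c}\le d\le N/2$ in [He], and for fixed $d$ in [HMY].

The proof in [HY] iterates switchings along growing forests to construct a self-consistent equation to arbitrary order in $d^{-1/2}$. It repeats this expansion on the infinite tree to identify the equation, and again to compare with a Gaussian perturbation. It then invokes the edge theory of Dyson Brownian motion [LY, AH].

Bourgade and Huang [BH] recently characterized the Airy process by its loop equations and used this to simplify [HMY]. Their criterion rests on classifying the solutions of a system of PDEs, and gives convergence without a rate.

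### What is new

The theorem is known, and the contribution is the proof. It uses neither the forest expansion nor any universality theorem such as those of [LY, AH, BH].

1. **One switching suffices.** An exact $4\times4$ computation gives an explicit quadratic self-consistent equation. Its error is a variance of resolvent entries, which the same switching bounds by a contraction argument.
2. **Edge relaxation follows from convexity.** Gronwall's inequality removes all but the top initial eigenvalues. Convexity of $\lambda_1+\dots+\lambda_a$ then turns a crude one-sided Gaussian bound into a coupling finer than the Tracy–Widom scale.

The switching approach to resolvents comes from [BKY, BHKY]. The exact rank-two formula for a switching is also used, in the bulk, in [HHW]. High-moment bounds for self-consistent equations follow [LS], and Green function comparison follows [EYY]. Adding and then removing a Gaussian component is the strategy of Erdős, Schlein and Yau.

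### Conventions and inputs

Operators on $\mathbf 1^\perp$ are extended by zero to $N\times N$ matrices, so their rows sum to zero. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. The Stieltjes transform of the semicircle law is $m_{sc}$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ or $X=O_\prec(Y)$ if $|X|\le N^\epsilon Y$ w.o.p. for every $\epsilon>0$. We take expectations of such bounds only for polynomially bounded variables, so exceptional events are negligible.

Besides textbook facts, we use three published estimates.

* **(I1)** [BKY, Theorem 1.1, Corollary 1.2]. For $|z|\ge1$ and $\operatorname{Im}z\ge N^{-2/3}$, the resolvent $G=(H-z)^{-1}$ satisfies $G_{xx}-m_{sc}(z)\prec\theta^{1/2}$ and $G_{xy}\prec\theta$ for $x\ne y$. All unit eigenvectors have entries $O_\prec(N^{-1/2})$.
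* **(I2)** [CGJ, Theorem 1.1]. For every $D$ there is a constant $L$ with $\mathbb P(\|H\|>L)\le N^{-D}$.
* **(I3)** [EYY, Theorem 2.2]. We have $\|W_N\|\le2+O_\prec(N^{-2/3})$. The eigenvalue counting function of $W_N$ differs from its semicircle approximation by $O_\prec(1)$, uniformly.

Throughout, $T=N^{\mathfrak c/C_1}$, where $C_1$ is a sufficiently large absolute constant. We treat $+H$. For $-H$, take $q=-\sqrt{d-1}$. Every identity below is then unchanged, and one reads $|q|$ and $|\theta|$ in the bounds.

## 2. Edge relaxation by convexity

Let $B_\tau$ be real symmetric matrix Brownian motion, with variance $\tau$ off the diagonal and $2\tau$ on it. Put
$$\omega=T^2/4,\qquad \rho=T^2,\qquad n=\lceil T^{60}\rceil .$$
Call a real symmetric matrix $V$ of size at least $n$, with eigenvalues $x_1\ge x_2\ge\cdots$, *regular* if
$$|x_i+(3\pi i/2)^{2/3}|\le T^{1/4}\quad(i\le n),\qquad \sum_{i>n}x_i^{-2}\le T^{-19}.\tag{2.1}$$
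For $V<\omega$ define $\mu(V)=\operatorname{tr}(\omega-V)^{-1}$ and $\ell(V)=\omega+T\mu(V)$.

**Proposition 1.** Let $V,V'$ be deterministic and regular, possibly of different sizes. One can couple $B_T$ and $B_T'$ so that the following holds outside an event of probability $O(1/T)$. If $\lambda_K(V'+B'_T)\ge\ell(V')-T^{2/3}$, then
$$\lambda_a(V+B_T)-\ell(V)=\lambda_a(V'+B'_T)-\ell(V')+O(T^{-1/3})\qquad(a\le K).$$

For regular $V$, write $\mu=\mu(V)$ and
$$R_\tau=(V+B_\tau-\mu\tau-\mathrm i\rho^2)^{-1},\qquad y_\tau=\mu+\operatorname{tr}R_\tau .$$
Itô's formula gives the usual resolvent flow (cf. [SW]):
$$\mathrm dR=-R\,\mathrm dB\,R+(yR^2+R^3)\,\mathrm d\tau.\tag{2.2}$$
By (2.1),
$$|y_0|\le\sum_i\frac{|\mathrm i\rho^2-\omega|}{|x_i-\mathrm i\rho^2|\,(\omega-x_i)}\lesssim1+\sum_{i\ge1}\frac{\rho^2}{(\rho^2+i^{2/3})\,i^{2/3}}\lesssim\rho.\tag{2.3}$$

**Lemma 2.** For each deterministic real matrix $Q\ge0$, w.o.p.
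$$\sup_{\tau\le T}|\operatorname{tr}Q(R_\tau-R_0)|\le\operatorname{Im}\operatorname{tr}QR_0 .$$

*Proof.* Assume $Q\neq0$ and let $g=\operatorname{Im}\operatorname{tr}QR_0$. Stop when the claimed inequality becomes an equality, either for $Q$ or for the identity. Until then $|y|\lesssim\rho$ and
$$\|RQR\|_1\le\|RQ^{1/2}\|_2^2=\rho^{-2}\operatorname{Im}\operatorname{tr}QR\le2g\rho^{-2}.$$
By (2.2), the total drift of $\operatorname{tr}QR$ is $O(gT/\rho)=O(g/T)$, and its quadratic variation is $O(g^2T\rho^{-4})$. By the exponential martingale inequality, it moves by less than $g/2$ w.o.p. The same argument applies to the identity, so w.o.p. the process is never stopped. ∎

*Proof of Proposition 1.*

**Step 1: an upper bound.** For every deterministic $U<\omega$, w.o.p.
$$\lambda_1(U+B_T)\le\ell(U)+T^{2/3}.\tag{2.4}$$
This is the classical Gaussian comparison argument ([DS]; see [CY] for deformed versions). For unit vectors $x,x'$,
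$$\mathbb E(x^\top B_Tx-x'^\top B_Tx')^2=4T(1-(x\cdot x')^2)\le4T|x-x'|^2 .$$
Let $g$ be a standard Gaussian vector. The Sudakov–Fernique inequality, followed by completing the square, gives
$$\mathbb E\lambda_1(U+B_T)\le\mathbb E\max_{|x|=1}\big(x^\top Ux+2\sqrt T\,g\cdot x\big)\le\omega+T\,\mathbb E\,g^\top(\omega-U)^{-1}g=\ell(U).$$
Each $x^\top B_Tx$ has variance $2T$, so Gaussian concentration proves (2.4).

**Step 2: truncation.** By orthogonal invariance, take $V,V'$ diagonal with decreasing entries. Couple $B,B'$ so that their upper left $n\times n$ corners equal the same $\hat B$.

The corner $\hat V$ of $V$ is regular. Define $\hat R,\hat y$ from $\hat V,\hat B$, and pad $\hat R$ with zeros. Then $\hat R$ solves (2.2) with the same noise as $R$.

Stop when $|y|$ or $|\hat y|$ reaches $C\rho$. For a large constant $C$, Lemma 2 shows that w.o.p. this does not happen by time $T$. Before stopping, both resolvents have operator norm at most $\rho^{-2}$. They have Hilbert–Schmidt norm $O(\rho^{-1/2})$, since $\|R\|_2^2=\rho^{-2}\operatorname{Im}y$.

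Put $Z=R-\hat R$, and let $b$ be its drift. Telescoping the products gives
$$\|b\|_2\lesssim\rho^{-5/2}|y-\hat y|+\rho^{-1}\|Z\|_2,\qquad|\operatorname{tr}b|\lesssim\rho^{-1}|y-\hat y|+\rho^{1/2}\|Z\|_2 .$$
The martingale part of $Z$ is $-Z\,\mathrm dB\,R-\hat R\,\mathrm dB\,Z$, with quadratic variation rate $O(\rho^{-1}\|Z\|_2^2)$. That of $y-\hat y$ has rate $2\|R^2-\hat R^2\|_2^2\lesssim\rho^{-4}\|Z\|_2^2$. Hence the stopped process $\mathcal D=\|Z\|_2^2+\rho^{-3}|y-\hat y|^2$ satisfies
$$\frac{\mathrm d}{\mathrm d\tau}\mathbb E\mathcal D\lesssim\rho^{-1}\mathbb E\mathcal D .$$
By (2.1), $\|Z_0\|_2^2\le T^{-19}$ and $|y_0-\hat y_0|\lesssim\rho^2T^{-19}$. The Gronwall and Markov inequalities give $\|Z_T\|_2\le T^{-9}$ with probability $1-O(1/T)$.

Both resolvents are normal, so the Hoffman–Wielandt inequality matches their eigenvalues to within $T^{-9}$. Consider $V+B_T-\mu(V)T$ and $\hat V+\hat B_T-\mu(\hat V)T$. Each eigenvalue of either matrix in $[-\rho^2,\rho^2]$ is matched to an eigenvalue of the other within $O(\rho^4T^{-9})=O(1/T)$. By (2.4), neither has an eigenvalue above $\rho^2$. Therefore
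$$\lambda_a(V+B_T)-\ell(V)=\lambda_a(\hat V+\hat B_T)-\ell(\hat V)+O(1/T)\qquad(a\le K),\tag{2.5}$$
provided that either side is at least $-T$ for $a=K$. The same holds for $V'$.

**Step 3: extrapolation.** For $|\sigma|\le T$ let $U_\sigma=\hat V'+\sigma(\hat V-\hat V')$. Since $\|\hat V-\hat V'\|\le2T^{1/4}$, the diagonal entries of $\omega-U_\sigma$ are comparable to $T^2+i^{2/3}$. Thus
$$|\partial_\sigma^2\ell(U_\sigma)|\lesssim T^{3/2}\sum_i(T^2+i^{2/3})^{-3}\lesssim T^{-3/2}.$$
Let $\bar\ell$ be the affine function that agrees with $\ell(U_\sigma)$ at $\sigma=0,1$. Then $\ell(U_{\pm T})=\bar\ell(\pm T)+O(T^{1/2})$.

By Ky Fan's maximum principle, the function
$$\phi_a(\sigma)=\sum_{j\le a}\big(\lambda_j(U_\sigma+\hat B_T)-\bar\ell(\sigma)\big)$$
is convex. Step 1 gives $\phi_a(\pm T)\le CT^{2/3}$. The hypothesis and (2.5) for $V'$ give $\phi_a(0)\ge-CT^{2/3}$. By convexity,
$$\frac{\phi_a(0)-\phi_a(-T)}T\le\phi_a(1)-\phi_a(0)\le\frac{\phi_a(T)-\phi_a(0)}T .$$
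So $\phi_a(1)-\phi_a(0)=O(T^{-1/3})$. Take differences in $a$ and apply (2.5) to $V$. ∎

## 3. One switching

Let $B$ be a real symmetric operator on $\mathbf 1^\perp$, independent of $A$. Let $G=(H+B-z)^{-1}$, where $\operatorname{Im}z\ge1/N$. In this section assume, for a deterministic $\Psi$ with $N^{-1/2}\lesssim\Psi\le1$, that
$$|G_{xx}|\le2\ \text{ w.o.p.},\qquad G_{xy}\prec\theta\ \ (x\ne y),\qquad\frac1N\sum_y|G_{xy}|^2\prec\Psi^2.\tag{3.1}$$

Given $A$, choose two independent uniform oriented edges $(i,j)$ and $(k,l)$. Write $\langle\cdot\rangle$ for the average over this choice. The expectation $\mathbb E$ includes this average. Define
$$m=\langle G_{ii}\rangle=\frac{\operatorname{tr}G}N,\qquad s=\langle G_{ij}\rangle=\frac{\operatorname{tr}AG}{Nd},$$
$$P=qs+m^2-s^2,\qquad\hat P=\frac{1-2\theta s}{1-4\theta^2P}\,P .$$
The self-consistent equation will be $P\approx0$.

Let $J=(e_i,e_j,e_k,e_l)$ and $\mathcal G=J^\top GJ$. The $4\times4$ matrix $\langle\mathcal G\rangle$ is block diagonal, with two blocks $\left(\begin{smallmatrix}m&s\\s&m\end{smallmatrix}\right)$. Put
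$$\Delta=\|\mathcal G-\langle\mathcal G\rangle\|_2,\qquad v^2=\langle\Delta^2\rangle .$$

The switching replaces $A$ by $\tilde A=A-\xi$, where
$$\xi=(e_i-e_k)(e_j-e_l)^\top+(e_j-e_l)(e_i-e_k)^\top .$$
A tilde means that a quantity is evaluated at $\tilde A$. Since $\xi\mathbf 1=0$, this makes sense even if $\tilde A$ is not a simple graph. Finally, set
$$X=q(\tilde G_{il}-G_{il}-\tilde s).$$

**Lemma 3.** Under (3.1),
$$|\tilde m-m|+q|\tilde s-s|\prec\theta\Psi^2,\qquad|X|+q|\tilde G_{ii}-G_{ii}|\prec\Delta+|P|+\Psi^2,\tag{3.2}$$
$$\langle X\rangle=-\hat P-N^{-2}\operatorname{tr}G^2+O_\prec(\theta v^2+\theta\Psi^2),\tag{3.3}$$
$$\langle X\,\overline{(G_{ii}-m)}\rangle=-m\langle|G_{ii}-m|^2\rangle+O_\prec(\theta v^2+\Psi v).\tag{3.4}$$
If $F=F(A,B,i)$ and $|F|+|\tilde F|\prec w(A,B)$, then
$$q\,\mathbb E[(G_{ij}-s)F]=\mathbb E[XF]+\mathbb E[(qG_{il}+X)(\tilde F-F)]+O_\prec\Big(\frac dN\,\mathbb Ew\Big).\tag{3.5}$$

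*Proof.* Write $\xi=J\xi_0J^\top$, where $\xi_0=2(\mathbf u_+\mathbf u_+^\top-\mathbf u_-\mathbf u_-^\top)$ and $\mathbf u_\pm=\frac12(1,\pm1,-1,\mp1)^\top$. The resolvent identity gives
$$\tilde G-G=\theta\,GJ\xi_0(1-\theta\mathcal G\xi_0)^{-1}J^\top G .$$
This has trace norm $O_\prec(\theta N\Psi^2)$. Since $Nd(\tilde s-s)=q\operatorname{tr}H(\tilde G-G)-\operatorname{tr}\xi\tilde G$, the first bound in (3.2) follows from (I2).

On the four indices the identity reads
$$q(\tilde{\mathcal G}-\mathcal G)=f(\mathcal G),\qquad f(Z)=(1-\theta Z\xi_0)^{-1}Z\xi_0Z=Z\xi_0Z+\theta f_1(Z).$$
The first two derivatives of $f_1$ are $O(1)$ on bounded sets. Since $\langle\mathcal G\rangle\mathbf u_\pm=(m\pm s)\mathbf u_\pm$,
$$f(\langle\mathcal G\rangle)=\sum_\pm\frac{\pm2(m\pm s)^2}{1\mp2\theta(m\pm s)}\,\mathbf u_\pm\mathbf u_\pm^\top .$$
The two denominators have product $1-4\theta^2P$. Adding the fractions gives
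$$f(\langle\mathcal G\rangle)_{11}=\frac{2\theta mP}{1-4\theta^2P},\qquad f(\langle\mathcal G\rangle)_{14}=qs-\hat P .$$
This proves the second bound in (3.2). It also shows that
$$X=-\hat P+m^2+s^2+(\mathcal G\xi_0\mathcal G)_{14}+\theta\,[f_1(\mathcal G)-f_1(\langle\mathcal G\rangle)]_{14}+O_\prec(\theta\Psi^2).$$

The square bracket is $O(\Delta)$. Its average is $O(v^2)$, because its linear Taylor term averages to zero. The remaining term is
$$(\mathcal G\xi_0\mathcal G)_{14}=(G_{ii}-G_{ik})(G_{jl}-G_{ll})+(G_{ij}-G_{il})(G_{il}-G_{kl}).$$
Since $G\mathbf 1=0$, its average is exactly
$$-m^2-s^2-N^{-2}\operatorname{tr}G^2-q^2(Nd)^{-2}\operatorname{tr}(HGHG).$$
The last term is $O_\prec(\theta^2\Psi^2)$ by (I2), which proves (3.3). Averaging $(\mathcal G\xi_0\mathcal G)_{14}$ over $(k,l)$ only gives $-mG_{ii}-sG_{ij}+O_\prec(\Psi)$. As $s\prec\theta$ and $\langle G_{ii}-m\rangle=0$, this proves (3.4).

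Let $\mathcal S$ be the event that $i,j,k,l$ are distinct and $A_{il}=A_{kj}=0$. For every $A$ we have $\langle1_{\mathcal S^c}\rangle\lesssim d/N$. The map
$$(A,i,j,k,l)\mapsto(\tilde A,i,l,k,j)\tag{3.6}$$
is an involution of $\mathcal S$, so it preserves the uniform measure. Therefore
$$\mathbb E[1_{\mathcal S}\,q(G_{ij}-s)F]=\mathbb E[1_{\mathcal S}(qG_{il}+X)\tilde F].$$
We have $q(G_{ij}-s)\prec1$ and $qG_{il}+X\prec1+q1_{i=l}$. So removing the indicators costs $O_\prec(\frac dN\mathbb Ew)$. Finally $\mathbb E[G_{il}F]=0$ by averaging over $l$, which gives (3.5). ∎

## 4. The graph spectrum is regular

In this section $B=0$. Write $\eta=\operatorname{Im}z$, $\sqrt{z-2}=\alpha+\mathrm i\beta$ with $\alpha,\beta>0$, and $r=|z-2|^{1/2}$. Thus $\eta=2\alpha\beta$. Fix $L>2$ and $0<\nu\le\mathfrak c/4$, and suppose that
$$1\le\operatorname{Re}z\le L,\qquad N^{-2/3}\le\eta\le1,\qquad r\ge N^{-1/3+2\nu}.$$
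Our target accuracy is $\varepsilon=d/N+r^{1/2}(N\alpha)^{-3/4}$. From $N\eta r\ge N^{2\nu}$ and $r\beta\ge\eta/2$ we obtain
$$\frac1{Nr}\le\frac1{N\alpha}=\frac{2\beta}{N\eta}\lesssim\varepsilon,\qquad\frac\varepsilon{r\beta}\lesssim N^{-\mathfrak c}+(N^{1/3}r)^{-1/4}\lesssim N^{-\nu/2}.\tag{4.1}$$

Put $\kappa=q^2/d=(1+\theta^2)^{-1}$. The identity $(HG)_{ii}=1-1/N+zG_{ii}$ gives
$$qs=\kappa(1-1/N+zm),\qquad\frac qd\sum_{j\sim i}(G_{ij}-s)=\kappa z(G_{ii}-m).\tag{4.2}$$
So $P$ is a quadratic polynomial in $m$. Up to $O(1/N)$ in its coefficients, it equals
$$\kappa(1+zm)+m^2-\theta^2\kappa^2(1+zm)^2=(1-\theta^2\kappa^2z^2)(m-m_+)(m-m_-).$$
Here $m_\pm=g_\pm/(1-\theta^2g_\pm^2)$, and $g_\pm=m_{sc}^{\pm1}$ are the roots of $g^2+zg+1$. To check the factorization, use $\kappa(1+zm_\pm)=-g_\pm m_\pm$. The root $m_+$ is the Kesten–McKay Stieltjes transform.

These formulas give $|m_+-m_-|\asymp r$ and $\pm\operatorname{Im}m_\pm\asymp\beta$. Hence $h=\min_\pm|m-m_\pm|$ satisfies, w.o.p.,
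$$h(h+r)\lesssim|P|+1/N.\tag{4.3}$$

**Proposition 4.** Uniformly in the above domain,
$$P\prec\varepsilon,\qquad\mathbb Ev^2\prec\varepsilon,\qquad m-m_+\prec\varepsilon/r.$$

*Proof.* Suppose that $P\prec\Lambda$ for a deterministic $\Lambda\in[\varepsilon,N^{-\nu}]$. By (I1) this holds for $\Lambda=N^{-\nu}$. We will improve the bound to
$$\Lambda'=\varepsilon^{1/4}\Lambda^{3/4}+N^{-\nu}\Lambda .$$
By (4.3), $\operatorname{Im}m\prec\beta+\Lambda/r$. Delocalization gives $\sum_y|G_{xy}|^2=\operatorname{Im}G_{xx}/\eta\prec\operatorname{Im}m/\eta$. Thus (3.1) holds with
$$\Psi^2=\frac1{N\alpha}+\frac\Lambda{N\eta r}.$$
By (4.1) and $(N\eta)^3\ge N$,
$$\Psi^2\lesssim\varepsilon+N^{-2\nu}\Lambda,\qquad r\Psi^3\lesssim\varepsilon^2+\Lambda^{3/2}(Nr)^{-1/2}\lesssim\varepsilon^{1/2}\Lambda^{3/2}.$$
Consequently
$$\Psi^2+\Lambda^2+\frac dN\lesssim\Lambda',\qquad(\Psi+\Lambda)(r+\sqrt\Lambda)\Psi^2\lesssim r\Psi^3+\Lambda\Psi^2\lesssim\Lambda'^2.\tag{4.4}$$

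Let $Y=(|P|^2+\Lambda'^2)^{1/2}$ and $w=Y^p$, for a fixed integer $p\ge0$. By (4.3), the derivative of $P$ in $m$ is $O_\prec(r+\sqrt\Lambda)$. So (3.2) gives
$$\tilde P-P\prec\theta(r+\sqrt\Lambda)\Psi^2\lesssim\theta Y,\qquad\tilde w-w\prec\theta w.\tag{4.5}$$

**Step 1: the variance.** Apply (3.5) to $F=\overline{(G_{ii}-m)}\,w$. By (3.2) and (4.5), $\tilde F-F\prec\theta(\Delta+\Lambda)w$. Using (4.2), (3.4) and Cauchy–Schwarz, we get
$$\mathbb E\big[(\kappa z+m)|G_{ii}-m|^2w\big]\prec\mathbb E\big[(\theta v^2+\Psi v+\Psi^2+\Lambda^2+d/N)w\big].$$
Here $\operatorname{Re}(\kappa z+m)\ge1/3$ w.o.p., because $\operatorname{Re}(z+m_{sc})\ge1/2$.

The involution (3.6) sends $G_{ij}-s$ to $G_{il}+\theta X$, and $\mathcal S^c$ contributes only $O_\prec(\theta^2d/N)$ to $\langle|G_{ij}-s|^2\rangle$. Hence
$$\mathbb E\big[|G_{ij}-s|^2w\big]\prec\mathbb E\big[(\Psi^2+\Lambda^2+\theta^2v^2)w\big].$$
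The entries of $\mathcal G$ between the two edges have mean square $O_\prec(\Psi^2)$. Add these three bounds, and absorb the terms containing $v$ into the left side. This gives
$$\mathbb E[v^2w]\prec(\Psi^2+\Lambda^2+d/N)\,\mathbb Ew.\tag{4.6}$$
Since $\theta^2d/N\lesssim\Psi^2$, it follows that $\mathbb E[\theta vw]\prec(\Psi+\Lambda)\mathbb Ew$.

**Step 2: the equation.** Apply (3.5) to $F=\bar Pw$, for which $\tilde F-F\prec|\tilde P-P|w$. The left side of (3.5) vanishes, since $F$ does not depend on $i$. By (3.3), (4.5) and $\hat P=(1+O_\prec(\theta))P$,
$$\mathbb E[|P|^2w]\prec\mathbb E[(v^2+\Psi^2+d/N)Yw]+(r+\sqrt\Lambda)\Psi^2\,\mathbb E[(\Psi+\Lambda+\theta v)w].$$
Use (4.6) for the exponents $p$ and $p+1$, and then (4.4). Since $\Lambda'\le Y$, we find $\mathbb EY^{p+2}\prec\Lambda'\,\mathbb EY^{p+1}$. As $p$ is arbitrary, the Hölder and Markov inequalities give $P\prec\Lambda'$.

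For any $\epsilon>0$, finitely many iterations reach $\Lambda\le N^\epsilon\varepsilon$. So $P\prec\varepsilon$, and (4.6) with $p=0$ gives $\mathbb Ev^2\prec\varepsilon$.

Finally, $h\prec\varepsilon/r\lesssim N^{-\nu/2}\beta$ by (4.3) and (4.1). Since $\operatorname{Im}m>0$ and $\operatorname{Im}m_-\asymp-\beta$, the nearest root is $m_+$. ∎

Define the edge constants
$$\gamma=\frac{\theta^2}{1-\theta^2}=\frac1{d-2},\qquad m_c=m_+(2)=-(1+\gamma),\qquad s_c=\theta m_c .$$
They satisfy $qs_c=\kappa(1+2m_c)$ and $qs_c+m_c^2-s_c^2=0$.

**Corollary 5.** W.o.p. the operator $V=N^{2/3}(H-2)$ is regular, and
$$\mu(V)=(1+\gamma)N^{1/3}-T/2+O_\prec(T^{-5/4}).$$
The same holds for $V'=N^{2/3}(W_N-2)$, with $0$ in place of $\gamma$.

*Proof.* By a net argument, the bound on $m-m_+$ holds simultaneously in $z$. Take $\eta=N^{-2/3}$ and $\operatorname{Re}z\in[2+N^{-2/3+4\nu},L]$. Then w.o.p.
$$\operatorname{Im}m\lesssim\beta\asymp\eta/r\le N^{-2\nu}(N\eta)^{-1}.$$
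An eigenvalue at $\operatorname{Re}z$ would force $\operatorname{Im}m\ge(N\eta)^{-1}$. Together with (I2), this shows that the eigenvalues $x_i$ of $V$ satisfy $x_1\le N^{4\nu}$ w.o.p.

For $z=2+N^{-2/3}\zeta$ put
$$S(\zeta)=N^{1/3}(m-m_c)=\sum_i\frac1{x_i-\zeta}+(1+\gamma)N^{1/3}.$$
Since $m_+=m_c+\sqrt{z-2}+O(\theta^2r+r^2)$, Proposition 4 gives
$$S(\zeta)-\sqrt\zeta\prec|\zeta|^{-1/4}(\operatorname{Re}\sqrt\zeta)^{-3/4}\qquad(\operatorname{Im}\zeta\ge1,\ N^{4\nu}\le|\zeta|\le N^{\mathfrak c/2}).\tag{4.7}$$

We count eigenvalues by Pleijel's method. Let $N^{4\nu}\le u\le n$ and $\zeta_\pm=\pm u+\mathrm i$. Sum the identity
$$\arctan x+\frac x{1+x^2}=\frac\pi2\operatorname{sgn}x+O\Big(\frac1{1+x^2}\Big)$$
over $x=u\pm x_i$. This gives
$$\pi\,\#\{i:|x_i|\le u\}=\operatorname{Im}\int_{\zeta_-}^{\zeta_+}S\,\mathrm d\zeta+O(|S(\zeta_+)|+|S(\zeta_-)|)=\tfrac23u^{3/2}+O_\prec(\sqrt u).$$
In the last step we integrated along the upper arc of $|\zeta|=|\zeta_\pm|$, where the error in (4.7) contributes $O_\prec(u^{3/8})$.

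As $\nu$ is arbitrary, $x_i+(3\pi i/2)^{2/3}\prec1$ for $i\le n$. Moreover, w.o.p.
$$\sum_{i>n}x_i^{-2}\lesssim n^{-2/3}\operatorname{Im}S(\mathrm in^{2/3})\lesssim T^{-20}.$$
So $V$ is regular. By regularity and (4.7),
$$S(\omega)=\operatorname{Re}S(\omega+\mathrm i)+O\Big(\sum_i(\omega-x_i)^{-3}\Big)=T/2+O_\prec(T^{-5/4}),$$
which is the formula for $\mu(V)$.

For $V'$, (I3) gives the same eigenvalue locations for $i\le n$, and $|\lambda_i(V')|\gtrsim i^{2/3}$ for $i>n$. Integration by parts against the counting function gives $\mu(V')=-N^{1/3}m_{sc}(2+N^{-2/3}\omega)+O_\prec(1/\omega)$, as required. ∎

## 5. Proof of the theorem

Let $W$ be a GOE operator on $\mathbf 1^\perp$ with off-diagonal variance $1/N$, independent of $A$. For $0\le t\le t_*=TN^{-1/3}$ put
$$M_t=H+\sqrt t\,W,\qquad x_a(t)=N^{2/3}\Big(\frac{\lambda_a(M_t)-\gamma t}{\sqrt{1+t}}-2\Big).$$
We must compare $(x_a(0))_{a\le K}$ with the GOE vector in the theorem.

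### Step 1: time $t_*$

Given $A$, the operator $N^{2/3}(M_t-2)$ has the law of $V+B_\tau$, where $\tau=N^{1/3}t$. Corollary 5 gives
$$\ell(V)=N^{2/3}\big(\gamma t_*+2\sqrt{1+t_*}-2\big)+O_\prec(T^{-1/4}).$$
Thus
$$\lambda_a(V+B_T)-\ell(V)=\sqrt{1+t_*}\,x_a(t_*)+O_\prec(T^{-1/4}).$$
The same computation applies to $V'$ with $\gamma=0$. In that case the resulting variables $x_a'$ have exactly the GOE law, because a sum of independent GOE matrices is a rescaled GOE matrix. In particular $x'_a\prec1$ for $a\le K$.

Proposition 1, applied conditionally on $V,V'$, now gives a coupling with
$$\max_{a\le K}|x_a(t_*)-x_a'|\le T^{-1/5}\quad\text{with probability }1-O(1/T).\tag{5.1}$$
It remains to compare the times $0$ and $t_*$.

### Step 2: a smooth observable

For $|u|\le T$ define the smoothed counting function
$$\mathcal N_u=\frac1\pi\sum_b\big[\arctan(T^8(x_b(t)-u))-\arctan(T^8(x_b(t)-2T))\big].$$
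Each normalized summand lies in $[0,1]$. If $x_b\le T$ and $|x_b-u|\ge1/T$, it differs from $1_{x_b>u}$ by $O(T/(T^8+x_b^2))$.

The eigenvalues of $V+B_\tau-\mu\tau$ are $\sqrt{1+t}\,x_b+O(T^2)$. So Lemma 2 and (2.3) give $\sum_b(T^8+x_b^2)^{-1}\lesssim T^{-2}$ w.o.p. Hence, when $x_1\le T$,
$$\#\{x_b\ge u+1/T\}-\tfrac13\le\mathcal N_u\le\#\{x_b>u-1/T\}+\tfrac13 .$$

Choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ below $-2/3$ and $1$ above $-1/3$. Let $\Phi_T$ be $\Phi$ mollified at scale $1/T$. Put
$$\hat x_a=-T+\int_{-T}^T\chi(\mathcal N_u-a)\,\mathrm du,\qquad\mathcal F_t=\Phi_T(\hat x_1,\dots,\hat x_K).$$
Then w.o.p. $|\hat x_a-x_a|\le1/T$ whenever $|x_1|,\dots,|x_K|\le T$. By Corollary 5 and (5.1),
$$\mathbb E\mathcal F_t=\mathbb E\,\Phi(x_1(t),\dots,x_K(t))+O(1/T)\qquad(t=0,\,t_*).\tag{5.2}$$

For $|u|\le2T$ put $z_u=\gamma t+\sqrt{1+t}\,\big(2+N^{-2/3}(u+\mathrm iT^{-8})\big)$. Then
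$$\pi\mathcal N_u=\operatorname{Im}\operatorname{tr}\big[\log(M_t-z_u)-\log(M_t-z_{2T})\big].$$
Use the notation of Section 3 with $B=\sqrt t\,W$. Differentiating $(M_t-\gamma t)/\sqrt{1+t}$, and using $N^{-1}\operatorname{tr}HG=(q+\theta)s$, we get
$$\frac{\mathrm d}{\mathrm dt}\mathbb E\mathcal F_t=\frac N{2\pi(1+t)}\int_{-T}^T\operatorname{Im}\mathbb E\big[F_u\,(\mathcal J(z_u)-\mathcal J(z_{2T}))\big]\,\mathrm du,\tag{5.3}$$
where
$$F_u=\sum_a\partial_a\Phi_T(\hat x)\,\chi'(\mathcal N_u-a),\qquad\mathcal J=\frac{\operatorname{tr}WG}{N\sqrt t}-(q+\theta)s-\gamma(2+t)m .$$

### Step 3: a priori bounds

Put $\psi=N^{-1/3}$. From now on, $\mathcal O(Y)$ denotes a quantity bounded w.o.p. by $T^CY$, where $C$ is absolute and independent of $C_1$.

Let $G^0=(H-2-\mathrm i\rho^2N^{-2/3})^{-1}$. By Corollary 5, $N^{2/3}(z_u-2)=\mu\tau+\zeta$ with $|\zeta|\lesssim T^2$ and $\operatorname{Im}\zeta\ge T^{-8}$. For such $\zeta$ and all real $x$,
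$$\Big|\frac1{x-\zeta}-\frac1{x-\mathrm i\rho^2}\Big|\lesssim T^{12}\operatorname{Im}\frac1{x-\mathrm i\rho^2}.$$
Apply Lemma 2 conditionally on $A$. Simultaneously for all $G=(M_t-z_u)^{-1}$, it gives
$$\operatorname{tr}Q(G-G^0)=\mathcal O(\operatorname{Im}\operatorname{tr}QG^0).$$
Take $Q=(e_x+e_y)(e_x+e_y)^\top$ and $Q=H+\|H\|$. Proposition 4 and delocalization give $\operatorname{Im}G^0_{xx}=\mathcal O(\psi)$. So the entries $G_{xy}$ and the quantity $qs$ differ from their values at $G^0$ by $\mathcal O(\psi)$.

By (I1), Proposition 4 and (4.2) for $G^0$, we conclude that (3.1) holds with $\Psi=\mathcal O(\psi)$, and that
$$\operatorname{Im}G_{xy},\ \ m-m_c,\ \ q(s-s_c),\ \ P\ =\ \mathcal O(\psi),\qquad\mathbb Ev^2=\mathcal O(\psi^2).\tag{5.4}$$

Let $F$ be one of the $F_u$, viewed as a real function of $M_t$, and let $\Gamma$ be its gradient. The gradient of $\pi\mathcal N_u$ is $\operatorname{Im}(G(z_u)-G(z_{2T}))$. Therefore $F=\mathcal O(1)$, $\Gamma_{xy}=\mathcal O(\psi)$ and $\Gamma\mathbf 1=0$.

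For $|\sigma|\le\theta$, put $\mathcal G_\sigma=(1-\sigma\mathcal G\xi_0)^{-1}\mathcal G$. This matrix is bounded, and its imaginary part is $\mathcal O(\psi)$ by (5.4). The first two $\sigma$-derivatives of $\mathcal N_u(M_t-\sigma\xi)$ are combinations of $\operatorname{Im}\operatorname{tr}\xi_0\mathcal G_\sigma$ and $\operatorname{Im}\operatorname{tr}(\xi_0\mathcal G_\sigma)^2$, so they are $\mathcal O(\psi)$. Taylor's formula gives
$$q(\tilde F-F)=-2(\Gamma_{ij}+\Gamma_{kl}-\Gamma_{il}-\Gamma_{kj})+\mathcal O(\theta\psi).\tag{5.5}$$

### Step 4: cancellation

Put $\mathcal E=\theta\psi^2+d/N$. Multiply (5.5) by $G_{il}$ and average over the two edges. The terms with $\Gamma_{ij}$ and $\Gamma_{kl}$ vanish, while
$$\langle G_{il}\Gamma_{il}\rangle=N^{-2}\operatorname{tr}G\Gamma,\qquad\langle G_{il}\Gamma_{kj}\rangle=q^2(Nd)^{-2}\operatorname{tr}(HGH\Gamma)=\mathcal O(\theta^2\psi^2).$$
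Also $\mathbb E|X(\tilde F-F)|=\mathcal O(\theta\psi^2)$ by (3.2) and (5.4). The left side of (3.5) is zero, so (3.5) and (3.3) give
$$\mathbb E[\hat PF]=N^{-2}\,\mathbb E\big[2\operatorname{tr}G\Gamma-F\operatorname{tr}G^2\big]+\mathcal O(\mathcal E).\tag{5.6}$$
By (5.4), $\hat P=(1+2\gamma)P+\mathcal O(\theta^2\psi^2)$. In particular, (5.6) implies $\mathbb E[PF]=\mathcal O(\psi^2)$.

Gaussian integration by parts produces the same two traces:
$$\mathbb E\Big[F\,\frac{\operatorname{tr}WG}{N\sqrt t}\Big]=-\mathbb E[m^2F]+N^{-2}\,\mathbb E\big[2\operatorname{tr}G\Gamma-F\operatorname{tr}G^2\big].$$
Hence
$$\mathbb E[\mathcal JF]=\mathbb E\big[\big(\hat P-m^2-(q+\theta)s-2\gamma m-\gamma tm\big)F\big]+\mathcal O(\mathcal E).$$
Completing squares gives the exact identity
$$m^2+(q+\theta)s+2\gamma m=(1-\theta^2)\big(P+(s-s_c)^2\big)+\theta^2(m-m_c)^2+c_d,$$
where $c_d$ is a real constant. The two square terms and $\gamma t\operatorname{Im}m$ are $\mathcal O(\theta^2\psi^2)$ by (5.4). Since $F$ is real,
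$$\operatorname{Im}\mathbb E[\mathcal JF]=(2\gamma+\theta^2)\operatorname{Im}\mathbb E[PF]+\mathcal O(\mathcal E)=\mathcal O(\mathcal E).$$

Integrating (5.3) over $[0,t_*]$ now gives
$$|\mathbb E\mathcal F_{t_*}-\mathbb E\mathcal F_0|\le T^CN^{2/3}\mathcal E=T^C(\theta+dN^{-1/3})\lesssim T^CN^{-\mathfrak c/2}\le1/T,$$
once $C_1$ is large enough. Together with (5.1) and (5.2), this proves the theorem with error $O(T^{-1/5})$, that is, with $C_0=5C_1$. ∎
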